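# A short proof of the Amontova–Bucher theorem on cup products in the bounded cohomology of free groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amontova and Bucher proved that the class of a Δ-decomposable, Brooks or Rolli quasimorphism of a free group has zero cup product with every bounded class of positive degree. We give one short, self-contained proof for all three families. The defect cocycle is split over the vertices of the Cayley tree, and the Leibniz rule then gives a bounded primitive. The same proof covers all Calegari quasimorphisms, and also Massey triple products.

## 1. Introduction

Let $F$ be a free group with a fixed finite basis. Each quasimorphism we consider has the form

$$\phi(g)=\text{the sum of }\lambda(u)\text{ over the counted subwords }u\text{ of the reduced word }g,$$

where $\lambda$ is bounded and $\lambda(u^{-1})=-\lambda(u)$. Subwords in different positions are counted separately. There are three families.

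**(a) Δ-decomposable quasimorphisms** [He]. A decomposition assigns to each $g\in F$ a sequence $\Delta(g)=(g_1,\dots,g_K)$ of nontrivial *pieces* such that $g=g_1\cdots g_K$ without cancellation, $\Delta(g^{-1})=(g_K^{-1},\dots,g_1^{-1})$, and $\Delta(g_i\cdots g_j)=(g_i,\dots,g_j)$. Moreover, there is a constant $R$ such that for all $g,h$ one has concatenations

$$\begin{aligned}
\Delta(g)&=\Delta(c_1^{-1})\,\Delta(r_1)\,\Delta(c_2),\\
\Delta(h)&=\Delta(c_2^{-1})\,\Delta(r_2)\,\Delta(c_3),\\
\Delta((gh)^{-1})&=\Delta(c_3^{-1})\,\Delta(r_3)\,\Delta(c_1),
\end{aligned}\tag{1}$$

in which each $\Delta(r_i)$ has at most $R$ pieces. The counted subwords of $g$ are its pieces.

**(b) Brooks quasimorphisms** $\phi_w$, for a reduced word $w$ of length $\ell\ge1$, possibly self-overlapping. All subwords of length $\ell$ are counted, with $\lambda(w^{\pm1})=\pm1$ and $\lambda=0$ otherwise.

**(c) Rolli quasimorphisms.** The counted subwords are the *syllables*, that is, the maximal subwords that are powers of one basis element.

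**Theorem** (Amontova–Bucher [AB, Theorem A]). *Let $\phi$ be as in (a), (b) or (c). For every $k\geq1$ and every $\alpha\in H^k_b(F;\mathbb R)$,*

$$[\delta\phi]\cup\alpha=0\quad\text{in }H_b^{k+2}(F;\mathbb R).$$

### Earlier work

Bucher–Monod [BM], Heuer [He] and Fournier-Facio [FF] proved vanishing results in which both factors come from special quasimorphisms.

Amontova and Bucher allowed an arbitrary second factor $\alpha=[\omega]$. They first pass to aligned cochains, using an isomorphism theorem from [BM]. They then add a correction $\delta\eta$ to the unbounded primitive $\phi\cup\omega$. To show that the result is bounded, they expand it face by face, substitute the cocycle identity and cancel terms. This is done separately for (a) and (b).

Brück, Fournier-Facio and Löh [BFL] removed the aligned cochains in case (b) and treated actions on cube complexes. Hofmann [Ho] gave a common proof of (a) and (b), also without aligned cochains, through a general theory of weight quasimorphisms. These are the simplest earlier proofs I know. Both keep the scheme of correcting an unbounded primitive and then proving that the result is bounded.

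### What is new

The theorem is not new; the contribution is a simpler proof of it. We observe that $\delta\phi$ is an equivariant, absolutely summable sum of cocycles, one for each vertex of the Cayley tree. Checking this is no more work than checking that $\phi$ is a quasimorphism, and it does not involve $\omega$ or $k$. We then multiply the cocycle at $v$ by the cone of $\omega$ with apex $v$, and sum over $v$. The result is visibly bounded, and it is a primitive by the Leibniz rule. The aligned complex, the unbounded primitive, the correction term and the face-by-face expansion all disappear.

The device of summing cocycles against cones was used by Bucher and Frigerio [BF] for classes of top-degree differential forms, which they split along translates of a fundamental domain. They do not apply it to the families (a)–(c). We prove everything we use.

The argument also gives a result that I have not found in the literature: the theorem holds for every Calegari quasimorphism in the sense of [FF] (Corollary 1). An extension to the setting of [FF] was anticipated in [AB]. We do not settle the case of arbitrary quasimorphisms.

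## 2. Conventions

An $n$-cochain is any function $F^{n+1}\to\mathbb R$, not necessarily bounded or invariant. For cochains $a,b$ of degrees $p,q$, put

$$\delta a(x_0,\dots,x_{p+1})=\sum_i(-1)^i a(x_0,\dots,\widehat{x_i},\dots,x_{p+1}),$$

$$(a\cup b)(x_0,\dots,x_{p+q})=a(x_0,\dots,x_p)\,b(x_p,\dots,x_{p+q}).$$

Then $\delta\delta=0$, and the Leibniz rule $\delta(a\cup b)=\delta a\cup b+(-1)^p a\cup\delta b$ holds.

The ring $H_b^*(F;\mathbb R)$ is the cohomology of the bounded cochains that are invariant under left translation. The class $[\delta\phi]$ is represented by $\delta f$, where $f(x,y)=\phi(x^{-1}y)$. Evaluating at $(1,g_1,g_1g_2,\dots)$ recovers the inhomogeneous conventions of [AB].

## 3. The proof

**Lemma.** *There are $1$-cochains $f_v$, for $v\in F$, and a constant $D$ such that for all $g,v,x,y,z\in F$:*

1. *$f(x,y)=\sum_v f_v(x,y)$, with finitely many nonzero terms;*
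2. *$f_{gv}(gx,gy)=f_v(x,y)$;*
3. *$\sum_v|\delta f_v(x,y,z)|\le D$.*

*Proof.* The geodesic from $x$ to $y$ in the Cayley tree spells the word $x^{-1}y$, so each counted subword $u$ is an oriented segment of this geodesic. Put mass $\lambda(u)/2$ at each of the two endpoints of that segment. Let $f_v(x,y)$ be the total mass put at $v$. Properties 1 and 2 are immediate.

A segment and its reverse put opposite masses at the same two vertices. Reversing a geodesic reverses its counted segments, so $f_v(z,x)=-f_v(x,z)$ and

$$\delta f_v(x,y,z)=f_v(x,y)+f_v(y,z)+f_v(z,x).$$

This is the mass put at $v$ during the round trip $x\to y\to z\to x$. The trip covers a tripod, with centre $m$ say, and runs along each leg once in each direction. All but at most $N$ of the counted segments on the trip pair off with their reverses, where $N$ is as follows.

* **(a)** Apply (1) to $g=x^{-1}y$ and $h=y^{-1}z$. The trip arrives at $y$ along the pieces $\Delta(c_2)$ and leaves along their reverses $\Delta(c_2^{-1})$. The same happens at $z$ with $c_3$ and at $x$ with $c_1$. So $N=3R$.
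* **(b)** A segment of length $\ell$ inside a leg is counted once in each direction. The other counted segments have $m$ in their interior, and there are at most $\ell-1$ of them on each of the three geodesics. So $N=3(\ell-1)$.
* **(c)** A syllable not containing $m$ lies inside a leg, and is a syllable for both passages along that leg. On each of the three geodesics, at most two syllables contain $m$. So $N=6$.

Paired segments cancel at every vertex. Hence $\sum_v|\delta f_v(x,y,z)|$ is at most the sum of $|\lambda|$ over the unpaired segments, which is at most $D=N\|\lambda\|_\infty$. ∎

*Proof of the Theorem.* Let $\omega$ be a bounded invariant cocycle representing $\alpha$. Since $k\ge1$, for each $v\in F$ we can form the cone

$$\omega_v(x_1,\dots,x_k)=\omega(v,x_1,\dots,x_k).$$

The equation $\delta\omega(v,x_0,\dots,x_k)=0$ says exactly that $\delta\omega_v=\omega$. Define $\beta=\sum_v\delta f_v\cup\omega_v$, that is,

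$$\boxed{\ \beta(x_0,\dots,x_{k+1})=\sum_{v\in F}\delta f_v(x_0,x_1,x_2)\;\omega(v,x_2,\dots,x_{k+1}).\ }$$

By property 1 of the Lemma, the sum is finite at each tuple. By property 2 and the invariance of $\omega$, translating all the $x_i$ by $g$ only reindexes the sum by $v\mapsto gv$, so $\beta$ is invariant. By property 3, $\|\beta\|_\infty\le D\|\omega\|_\infty$. Finally, the Leibniz rule gives

$$\delta\beta=\sum_v\delta f_v\cup\delta\omega_v=\Big(\sum_v\delta f_v\Big)\cup\omega=\delta f\cup\omega.\qquad∎$$

## 4. Two further consequences

The proof of the Theorem is complete, and nothing below is needed for it. That proof used only properties 1–3, so it applies to any quasimorphism, on any group, that satisfies the conclusion of the Lemma.

### Calegari quasimorphisms

A reduced word is *non-self-overlapping* if two distinct occurrences of it in a reduced word never share a letter. Let $a\colon F\to\mathbb R$ be supported on nontrivial non-self-overlapping words. Suppose there is a constant $T$ such that, for every product $gh$ without cancellation,

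$$\sum_{w\in J(g,h)}|a(w)|\le T.$$

Here $J(g,h)$ is the set of words $g'h'$ with $g'$ a nonempty suffix of $g$ and $h'$ a nonempty prefix of $h$. The pointwise finite sum $\phi=\sum_w a(w)\phi_w$ is then called a *Calegari quasimorphism* [FF]. The condition on $a$ comes from [Ca].

**Corollary 1.** *If $\phi$ is a Calegari quasimorphism, then $[\delta\phi]\cup\alpha=0$ for all $k\ge1$ and all $\alpha\in H^k_b(F;\mathbb R)$.*

*Proof.* We obtain $\phi$ by counting all nonempty subwords, with $\lambda(u)=a(u)-a(u^{-1})$. Define $f_v$ as in the Lemma. As in case (b), only segments with $m$ in their interior are unpaired.

On any one of the three geodesics, these segments overlap pairwise. So each word in the support of $a$ occurs at most once among their labels $u$, and therefore $\sum|a(u)|\le T$. The same argument for the reversed geodesic gives $\sum|a(u^{-1})|\le T$. Thus the Lemma holds with $D=6T$, and the proof of the Theorem applies. ∎

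The criterion of [Ho] requires a uniform bound on the *number* of nonzero weights straddling a vertex. Calegari's condition does not give such a bound.

### Massey products

The next statement is due to Marasco [Ma] for Δ-decomposable quasimorphisms and to Hofmann [Ho] for Brooks quasimorphisms.

**Corollary 2.** *Let $\phi$ be as in the Theorem or in Corollary 1, and let $\alpha',\alpha$ be bounded classes of positive degree. Then the Massey product $\langle\alpha',[\delta\phi],\alpha\rangle$ contains $0$.*

*Proof.* Let $\omega',\omega$ represent $\alpha',\alpha$, and let $p=\deg\omega'$. Keep $\beta$ as above, and put

$$\beta'=\sum_v\omega'_v\cup\delta f_v,\qquad \gamma=\sum_v\omega'_v\cup\delta f_v\cup\omega_v .$$

These cochains are bounded and invariant for the same reasons as $\beta$. The Leibniz rule gives

$$\delta\beta'=\omega'\cup\delta f,\qquad \delta\gamma=\omega'\cup\beta-(-1)^p\beta'\cup\omega .$$

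Up to an overall sign, the last expression is the Massey cocycle defined by the primitives $\beta'$ and $\beta$. Its class is therefore zero. ∎

## 5. Remarks

**Why the proof works.** The family $(\delta f_v)_v$ is a bounded cocycle with values in $\ell^1(F)$, and its coordinates sum to $\delta f$. The family $(\omega_v)_v$ shows that $\alpha$ becomes zero when the coefficients $\mathbb R$ are enlarged to $\ell^\infty(F)$. The cochain $\beta$ is the product of the two families under the pairing $\ell^1\times\ell^\infty\to\mathbb R$. Cocycles of Brooks type on trees with values in $\ell^p$-spaces already appear in [MS] and [BM].

**Relation to the earlier primitives.** If we set $\eta=\sum_v f_v\cup\omega_v$, the Leibniz rule gives $\beta=f\cup\omega+\delta\eta$. This $\eta$ is a symmetrised form of the correction term in [AB], so the boxed formula explains the cancellations computed there. Averaging over the two endpoints of a segment appears in [Ho], following [BFL]. The estimate for weighted sums around a triangle in [Ho, §3] is a dual counterpart of property 3.

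## References

[AB] S. Amontova and M. Bucher, *Trivial cup products in bounded cohomology of the free group via aligned chains*, Forum Math. 34 (2022), 933–943; arXiv:2102.06394.

[BF] M. Bucher and R. Frigerio, *Cup products with volume classes in bounded cohomology*, arXiv:2611.32555.

[BFL] B. Brück, F. Fournier-Facio and C. Löh, *Median quasimorphisms on CAT(0) cube complexes and their cup products*, arXiv:2209.05811.

[BM] M. Bucher and N. Monod, *The cup product of Brooks quasimorphisms*, Forum Math. 30 (2018); arXiv:1710.02392.

[Ca] D. Calegari, *scl*, MSJ Memoirs 20, Mathematical Society of Japan, 2009.

[FF] F. Fournier-Facio, *Infinite sums of Brooks quasimorphisms and cup products in bounded cohomology*, arXiv:2002.10323.

[He] N. Heuer, *Cup product in bounded cohomology of the free group*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 21 (2020), 1–26; arXiv:1710.03193.

[Ho] F. Hofmann, *A vanishing criterion for cup products and Massey products in bounded cohomology*, arXiv:2407.17034.

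[Ma] D. Marasco, *Trivial Massey product in bounded cohomology*, arXiv:2209.00560.

[MS] N. Monod and Y. Shalom, *Negative curvature from a cohomological viewpoint and cocycle superrigidity*, C. R. Math. Acad. Sci. Paris 337 (2003), 635–638.
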